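\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Constructing bisimilarity when there are few behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopcroft's algorithm minimizes a deterministic automaton with $n$ states
in time $O(n\log N)$, where $N$ is the number of states of the result.
We improve this to expected time $O(n+n(\log N)^2/\log n)$, for every
accessible automaton over a fixed alphabet, and hence for accessible
coalgebras of a polynomial endofunctor. In particular, minimization takes
linear time whenever $N\le 2^{O(\sqrt{\log n})}$. We also show that the
logarithmic factor need only be paid for the behaviours that are shared
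by few states.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The greatest bisimulation on a system is the limit of a
decreasing sequence of relations. Staton~\cite[Sec.~5]{staton} studies this
sequence for coalgebras in general, as a foundation for verification
procedures. For finite systems, partition refinement computes the limit with
a logarithmic overhead. This was shown by Hopcroft~\cite{hopcroft} for
deterministic automata, by Paige and Tarjan~\cite{pt} for transition systems,
and by Wi{\ss}mann et al.~\cite{wdms} for a wide class of endofunctors.
This article asks how far the overhead is necessary in the deterministic case.

\subsection*{The cost of refinement.}
Suppose that an automaton over a fixed alphabet has $n$ states, which
exhibit $N$ different behaviours. In Hopcroft's algorithm, a state whose
bisimilarity class has $c$ elements is processed $O(1+\log(n/c))$ times.
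For $N\ge2$, the total time is therefore $O(n\log N)$.

This estimate is tight. The algorithm takes $\Theta(N\log N)$ steps on a
cycle labelled by a Fibonacci word of length $N$~\cite{crs}, and repeating
the word $n/N$ times multiplies the size of every block by $n/N$.
Logarithmic lower bounds are also known for entire classes of partition
refinement algorithms~\cite{bbg,gmv}.

\subsection*{The result.}
We give an algorithm for accessible automata whose answer is always correct,
and whose expected running time is
\[
O\Bigl(n+n\,\frac{(\log N)^2}{\log n}\Bigr)\ .
\]
This is never worse than Hopcroft's bound. It is $o(n\log N)$ whenever
$N\to\infty$ and $N=n^{o(1)}$, and it is linear for
$N\le2^{O(\sqrt{\log n})}$. The same algorithm also runs in expected time
$O(n\log(R+2))$, where $R$ counts only the behaviours that are shared by at
most $n^{9/10}$ states. Both bounds are in Theorem~\ref{thm:main}.
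Nothing is assumed about the transition graph beyond accessibility, the
expectation is over the choices of the algorithm alone, and machine words
have $\Theta(\log n)$ bits.

\subsection*{The method.}
We learn the minimal automaton from the given one. Random sampling finds
the errors of a hypothesis as long as they affect many states. It does not
find an error in a single transition, and the correction of that error may
force a large class to be split, which may expose another isolated error.
We cannot afford to inspect the whole automaton each time.

Instead, we cut a spanning tree into small clusters. A hypothesis, together
with a label for the root of a cluster, predicts a label for every state in
the cluster. Whether all these predictions are consistent can be tested with
a short fingerprint, which is updated a cluster at a time. Thus the
logarithmic factor is paid per cluster, and not per state.

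\subsection*{Relationship with earlier work.}
Linear-time minimization is known for restricted transition graphs: for one
letter~\cite{ptb}, for acyclic automata~\cite{revuz}, and for automata with
disjoint cycles~\cite{az}. A single pair of states can be compared in almost
linear time~\cite{hk}. See~\cite{bbcf} for a survey. I know of no published
improvement on $O(n\log N)$ for unrestricted automata over two letters.

The ingredients are borrowed. Learning from counterexamples, and the use of
samples in place of equivalence queries, are due to Angluin~\cite{angluin};
discrimination trees are from Kearns and Vazirani~\cite{kv}. Table lookup on
small pieces of a tree is used by Gabow and Tarjan~\cite{gt}. Random tags
that cancel in pairs come from graph sketching~\cite{agm,kkm}, and Aamand et
al.~\cite{aklprt} used them to remove a logarithmic factor from decremental
connectivity. Renaming the smaller half is Hopcroft's idea. The contribution
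here is to combine these into an equivalence test that can be maintained
while the hypothesis changes.

\subsection*{Questions not settled.}
The result falls short of an $o(n\log n)$ bound for all automata. When
$R=n^{\Omega(1)}$, for instance when the input is already minimal, both of
our bounds are $\Theta(n\log n)$. Nor do we treat nondeterministic or
probabilistic systems: our predictions rely on the behaviour of a state
determining the behaviour of each individual successor.

\section{Deterministic systems: Definitions and examples}

\noindent Fix a finite alphabet $A$, with $d\ge1$ letters.

\begin{defi}
An \emph{automaton} is a finite coalgebra $X\to O\times X^A$, for some set
$O$ of outputs. We write $o(x)$ for the output of a state $x$, and $x\cdot w$
for the state reached from $x$ by the word $w$. A \emph{homomorphism} is a
function $f$ between automata such that $o(f(x))=o(x)$ and
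$f(x\cdot a)=f(x)\cdot a$. An automaton is \emph{accessible} if it comes with
a state $x_0$ from which every state can be reached.
\end{defi}

States $x$ and $y$ are \emph{bisimilar}, written $x\sim y$, if
$o(x\cdot w)=o(y\cdot w)$ for all words $w$. For this endofunctor, $\sim$ is
the greatest bisimulation in each of the four senses compared
in~\cite[Thm.~4.1]{staton}. The following is immediate by induction on words.

\begin{fact}\label{fact:hom}
If $f$ is a homomorphism and $f(x)=f(y)$, then $x\sim y$.\qed
\end{fact}

We write $n$ for the number of states, $N$ for the number of classes of
$\sim$, and $R$ for the number of classes that have at most $n^{9/10}$
elements.

\subsection{Examples}

\subsubsection*{Acceptors and Moore machines.}
When $O=\{0,1\}$, an automaton is a deterministic finite acceptor and $\sim$
is language equivalence. Minimization begins by discarding the unreachable
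states, so accessibility is no restriction for that problem. Larger sets $O$
give Moore machines.

\subsubsection*{Polynomial endofunctors.}
A coalgebra for $\sum_i O_i\times(-)^{d_i}$, with all $d_i\le d$, can be
regarded as an automaton with outputs in $\sum_iO_i$: let each missing
transition be a loop. This does not change bisimilarity. Here, minimization
computes the maximally shared form of a cyclic term graph.

\subsection{The model of computation}
We use a word RAM with words of $\Theta(\log n)$ bits, which can draw a
uniform random integer from a given range in constant time. The input is a
transition table, with outputs in $\{1,\dots,n\}$. Logarithms are to base~2
unless indicated. Implicit constants depend only on $d$, and we assume that
$n$ exceeds a suitable constant.

We use one published result without proof: Hopcroft's algorithm computes
$\sim$ in time $O(n\log n)$~\cite{hopcroft}. For more than two outputs it is
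started from the partition by outputs (see also~\cite{wdms}).

\section{Hypotheses and predictions}

\subsubsection*{Context.}
From now on we fix an accessible automaton $X$, and a spanning tree of its
transitions, rooted at $x_0$. Let $L=\lfloor n^{1/7}\rfloor$. By
Lemma~\ref{lem:cut}, we can choose $O(n/L^2)$ states, called
\emph{anchors}, such that $x_0$ is an anchor and every state is at most
$dL^2$ steps below an anchor in the spanning tree.

\subsection{Discrimination trees}
A \emph{test} is a pair $(w,c)\in A^*\times O$. A state $x$ passes it if
$o(x\cdot w)=c$.

\begin{defi}
A \emph{discrimination tree} is a binary decision tree with $\ell\le L$
leaves, named $1,\dots,\ell$, whose internal nodes carry tests with words of
length less than~$\ell$. We write $s(x)$ for the name of the leaf to which
the tests send~$x$. Each leaf $\lambda$ is equipped with a
\emph{representative} state $r_\lambda$, such that $s(r_\lambda)=\lambda$.

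The \emph{hypothesis} of the tree is the automaton $H$ on
$\{1,\dots,\ell\}$ given by
\[
o(\lambda)=o(r_\lambda)\ ,\qquad \lambda\cdot a=s(r_\lambda\cdot a)\ .
\]
A state $x$ is a \emph{witness} if $o(x)\ne o(s(x))$, or if
$s(x\cdot a)\neq s(x)\cdot a$ for some letter~$a$.
\end{defi}

We identify a leaf with the set of states sent to it. Each leaf is a nonempty
union of bisimilarity classes, so $\ell\le N$. A value $s(x)$ can be computed
in time $O(L^2)$, and the hypothesis in time $O(L^3)$.

\begin{lem}\label{lem:split}
Given a witness $x$ in the leaf $\lambda$, one can find in time $O(L^2)$ a
test that separates $x$ from $r_\lambda$, with a word of length at
most~$\ell$. Every state of $\lambda$ that agrees with $x$ on this test is
also a witness.
\end{lem}

\begin{proof}
If $o(x)\ne o(r_\lambda)$, use the test $(\varepsilon,o(x))$. Otherwise, the
leaves $s(x\cdot a)$ and $s(r_\lambda\cdot a)$ differ for some $a$. Let
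$(w,c)$ be the test at their lowest common ancestor, and use $(aw,c)$. If
$y\in\lambda$ agrees with $x$ on $(aw,c)$, then $y\cdot a$ and
$r_\lambda\cdot a$ disagree on $(w,c)$. This test lies on the path to the
leaf $s(r_\lambda\cdot a)$, so
$s(y\cdot a)\ne s(r_\lambda\cdot a)=\lambda\cdot a$.
\end{proof}

To \emph{split} with the witness $x$ is to replace $\lambda$ by this test and
two leaves, with representatives $x$ and $r_\lambda$. One of them keeps the
name $\lambda$, and the other is named $\ell+1$.

\subsection{Predictions}
It is too expensive to compute $s$ on all states. We approximate it by
running the hypothesis down the spanning tree.

\begin{defi}
The \emph{prediction} $p\colon X\to H$ is given by $p(x)=s(x)$ when $x$ is an
anchor, and by $p(x\cdot a)=p(x)\cdot a$ for each edge
$x\xrightarrow{a}x\cdot a$ of the spanning tree that does not end in an
anchor. A state $x$ is \emph{mispredicted} if $p(x)\ne s(x)$. It is
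\emph{faulty} if one of the following $d+1$ \emph{conditions} fails:
\begin{equation}\label{eq:cond}
o(p(x))=o(x)\ ;\qquad p(x)\cdot a=p(x\cdot a)\quad(a\in A)\ .
\end{equation}
\end{defi}

\begin{lem}\label{lem:pred}\hfill
\begin{enumerate}[\em(1)]
\item One can decide in time $O(L^2)$ whether a given state is mispredicted,
and whether it is a witness.
\item From a mispredicted or faulty state, one can find a witness in time
$O(L^4)$.
\item If no state is faulty, then the kernel of $p$ is $\sim$.
\end{enumerate}
\end{lem}

\begin{proof}
For item~(1), compute $p(x)$ along the path from the nearest anchor
above~$x$, and compute $s$ on $x$ and its successors.

For item~(2), suppose first that $x$ is mispredicted. Compute $p$ and $s$
along that same path. Anchors are not mispredicted, so the path has an edge
$y\xrightarrow{a}y\cdot a$ with $p(y)=s(y)$ and
$s(y)\cdot a=p(y\cdot a)\ne s(y\cdot a)$. Then $y$ is a witness. Now suppose
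that $x$ is faulty. If neither $x$ nor any of its successors is mispredicted,
then $x$ is itself a witness. Otherwise the first case applies.

For item~(3), the conditions~\eqref{eq:cond} say that $p$ is a homomorphism.
By Fact~\ref{fact:hom}, its kernel refines $\sim$. The kernel has at most
$\ell\le N$ classes, so it equals~$\sim$.
\end{proof}

\section{Auditing a hypothesis}

\noindent We now describe a data structure that looks for a faulty state
without reading the whole automaton. We call such a search an \emph{audit}.

\subsubsection*{Context.}
In this section we assume that $X$ has at most $L$ different outputs, and we
number them consecutively. We fix a linear order on the states. Let $C\ge2$
be a constant, depending only on $d$, that is large enough for the encodings
below. Let
\[
b_{\max}=\frac{\log n}{2C}\ ,
\]
and fix an integer $b$ with $1\le b\le b_{\max}$. An audit is given the
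current hypothesis and the values of $s$ on the anchors.

\begin{prop}\label{prop:audit}
In time $O(n)$ one can build a randomized data structure with the following
properties.
\begin{enumerate}[\em(1)]
\item It has $M$ \emph{packets}, where $M\le(2d+1)n$ and $M=O(nb/\log n)$.
Each packet has a state as its \emph{owner}. The number of packets and their
owners do not depend on the random choices.
\item An audit takes time $O(\Delta+n/2^b+n^{5/7})$. Here $\Delta$ is the
number of packets whose owner has a different prediction than at the previous
audit. (Before the first audit, all predictions are taken to be~$1$.)
Afterwards, any value $p(x)$ can be read in constant time.
\item An audit returns either a faulty state or nothing. Its answer depends
only on the current discrimination tree and on the random choices made in the
construction.
\item Call an answer \emph{exact} if it is the first faulty state, or if it
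is nothing and no state is faulty. For each fixed discrimination tree, the
answer is exact with probability at least $1-2^{-b-3}$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:audit}}
Let $k=\lfloor \log n/(2Cb)\rfloor$. Then $k\ge1$, $k=\Theta(\log n/b)$ and
$2^{Ckb}\le\sqrt n$.

\subsubsection*{Clusters.}
Apply Lemma~\ref{lem:cut} to the spanning tree with $t=k$, add the anchors to
the resulting set, and close it under lowest common ancestors
(Lemma~\ref{lem:lca}). Call these states \emph{marked}. There are $O(n/k)$ of
them. The \emph{cluster} of a marked state $r$ consists of the states whose
nearest marked ancestor is $r$, including $r$ itself. It has at most $dk$
elements.

For $x$ in the cluster of $r$, let $u(x)$ be the word on the tree path from
$r$ to $x$. Since all anchors are marked,
\begin{equation}\label{eq:cluster}
p(x)=p(r)\cdot u(x)\ .
\end{equation}
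A marked state $r$ that is not an anchor has a \emph{parent} $r'$, its
nearest marked proper ancestor, and we call $r$ a \emph{child} of $r'$. If
$v(r)$ is the word from $r'$ to $r$, then
\begin{equation}\label{eq:parent}
p(r)=p(r')\cdot v(r)\ .
\end{equation}
A marked state has at most $d$ children, by Lemma~\ref{lem:lca}.

All these words have length at most $dk$. We encode the words of such length
by integers below $2^{Ck}\le\sqrt n$, and we store the codes of $u(x)$ and
$v(r)$. Each audit begins by tabulating $\lambda\cdot w$ for all
$\lambda\in H$ and all $|w|\le dk$. The data structure stores a \emph{label}
for each marked state $r$, which after an audit is equal to $p(r)$. By
\eqref{eq:cluster}, any $p(x)$ can then be read in constant time.

\subsubsection*{Fingerprints.}
Divide the ordered set of states into $2^b$ intervals of size at most
$\lceil n/2^b\rceil$, called \emph{buckets}. Give each of the $(d+1)n$
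conditions~\eqref{eq:cond} an independent uniform \emph{tag} in
$\mathbb F_2^{\,b+3}$. These are the only random choices.

The \emph{fingerprint} $F_i$ of the $i$th bucket is an array with entries in
$\mathbb F_2^{\,b+3}$, indexed by the disjoint union of $H$ and the set of
outputs. It is defined as follows. Start from zero, and for each condition of
each state in the bucket, add its tag to the entry indexed by its left-hand
side, and to the entry indexed by its right-hand side.

A condition that holds contributes nothing. If a condition fails, then the
entry indexed by its left-hand side is the sum of its tag and of terms
independent of that tag. So $F_i=0$ if the bucket has no faulty state, and
otherwise $F_i\ne0$ with probability at least $1-2^{-b-3}$.

An audit computes all the fingerprints. If they vanish, it returns nothing.
Otherwise it searches the first bucket with $F_i\neq0$, in time $O(n/2^b)$,
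and returns the first faulty state there. This establishes items~(3)
and~(4). It remains to compute the fingerprints quickly.

\subsubsection*{Packets.}
The contributions of the right-hand sides $o(x)$ do not depend on the
hypothesis. We add them up once, during the construction. Every other side of
a condition has one of the forms
\[
o(p(y))\ ,\qquad p(y)\cdot a\ ,\qquad p(y)\ .
\]
For each such side we make a \emph{record}, located at the state $y$. It
holds the form of the side, and the bucket and tag of the condition. This
takes $O(b)$ bits. There are $(2d+1)n$ records.

In each cluster, list the records by the preorder of their locations, and cut
the list into as few packets of at most $k$ records as possible. The owner of
these packets is the marked state of the cluster. Every marked state owns at
least one packet. There are $O(n/k)$ packets in all, which gives item~(1).

The \emph{type} of a packet consists of three things:
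\begin{enumerate}[$\bullet$]
\item the shape of the cluster, as a tree with edges labelled by letters,
which takes $d$ bits per state;
\item the locations of its records within that shape, a nondecreasing sequence
of at most $k$ numbers up to $dk$, which takes $O(k)$ bits when the
differences are written in unary;
\item the contents of its records, which take $O(kb)$ bits.
\end{enumerate}
For a suitable $C$, a type is thus an integer below $2^{Ckb}\le\sqrt n$. It is
computed in time $O(k)$, so the whole construction takes time $O(n)$.

By \eqref{eq:cluster}, the contribution of a packet to the fingerprints is
determined by the hypothesis, the type of the packet, and the label of its
owner. For each label $\lambda$ and type $\tau$, we maintain the parity of the
number of packets of type $\tau$ whose owner has label $\lambda$. Once the
labels are correct, the fingerprints are obtained by decoding each of the at
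most $L\sqrt n$ pairs $(\lambda,\tau)$ that have odd parity. This, together
with the tabulation and the initialization of the arrays $F_i$, takes time
$O(L\sqrt n\log^2n)=O(n^{5/7})$.

\subsubsection*{Updating the labels.}
Let $H^-$ and $p^-$ be the hypothesis and prediction of the previous audit,
or of the one-leaf tree if there was none. Call a marked state $r$
\emph{stale} if $p(r)\ne p^-(r)$. There are at most $\Delta$ stale states. We
must find them without looking at all the other marked states.

Call a marked state $r$ a \emph{seed} if it is a stale anchor, or if it is
not an anchor and $p^-(r')\cdot v(r)$ has different values in $H$ and in
$H^-$. From \eqref{eq:parent} we have:
\begin{enumerate}[(i)]
\item every stale state is a seed or has a stale parent;
\item every seed is stale or has a stale parent.
\end{enumerate}
By (ii), there are at most $(d+1)\Delta$ seeds.

To find the seeds, we keep the marked states $r$ that are not anchors in
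doubly linked lists, indexed by the label of $r'$ and the word $v(r)$. We
compare the tables for $H$ and $H^-$, and read out the lists at the entries
that differ. We also inspect every anchor. We then put the seeds into
preorder, by radix sort. All this takes time
$O(\Delta+L\sqrt n+n/L^2)=O(\Delta+n^{5/7})$.

To \emph{visit} a marked state $r$, recompute its label, either as $s(r)$ if
it is an anchor, or by \eqref{eq:parent} from the current label of its parent.
If the label has changed, then store it, adjust the parities for the packets
of $r$, move the children of $r$ to their new lists, and visit them. We visit
the seeds in preorder.

Every visit to $r$ computes $p(r)$, by induction on time. This is clear for an
anchor, and for a recursive visit, where the parent has just been corrected.
Suppose that $r$ is visited as a seed, and that $r'$ is stale. By (i), a chain
of stale states leads up from $r'$ to a stale seed. That seed precedes $r$, so
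it has been corrected. Every correction is followed by visits to the
children, so the whole chain, including $r'$, has been corrected. If $r'$ is
not stale, its label has been correct throughout.

The same chain argument shows that every stale state is corrected in the end.
Each is changed once, and there are $O(\Delta)$ visits and $O(\Delta)$
adjustments of parities. This gives item~(2), and
Proposition~\ref{prop:audit} is proved.\qed

\section{Constructing bisimilarity}

\begin{thm}\label{thm:main}
For each fixed alphabet there is a randomized algorithm that takes an
accessible automaton with $n$ states, always returns its partition into
bisimilarity classes, and has expected running time
\[
O\Bigl(n\cdot\min\Bigl\{\,1+\frac{(\log N)^2}{\log n}\ ,\ \log(R+2)\Bigr\}\Bigr)\ .
\]
Here $N$ is the number of classes, and $R$ is the number of classes with at
most $n^{9/10}$ elements. The algorithm is not told $N$ or $R$.
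\end{thm}

\subsection{Attempts}
The algorithm is made of \emph{attempts}, each with an integer parameter $b$
between $1$ and $b_{\max}$. An attempt gives up at once if $X$ has more than
$L$ outputs. Otherwise it builds the data structure of
Proposition~\ref{prop:audit}, and starts from the discrimination tree with one
leaf, represented by $x_0$. Let
\[
S=\lceil 36(2d+1)\sqrt n\,\ln n\rceil\ .
\]
The attempt repeats the following \emph{round}. All samples are fresh,
uniform and independent.
\begin{enumerate}[(1)]
\item Compute the hypothesis.
\item Sample $S$ states and $S$ packets. If a sampled state, or the owner of a
sampled packet, is mispredicted or is a witness, then obtain a witness by
Lemma~\ref{lem:pred} and go to step~(4).
\item If $2^b$ audits have already been made, give up. Otherwise, audit. If
the audit returns a faulty state, obtain a witness by Lemma~\ref{lem:pred}. If
it returns nothing, check the conditions~\eqref{eq:cond} for all states;
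return the kernel of $p$ if they hold, and give up if they do not.
\item If the tree has $L$ leaves, give up. Otherwise, split with the witness.
Sample $S$ packets, and let the old name go to whichever of the two new leaves
contains the owners of more of them, breaking ties in a fixed way. Update $s$
on the anchors.
\end{enumerate}
By Lemma~\ref{lem:pred}(3), any answer returned is correct. Each round but the
last adds a leaf, so there are at most $\min\{N,L\}$ rounds.

The \emph{weight} of a set of states is the number of packets that its
elements own.

\begin{defi}
An attempt is \emph{lucky} if the following hold in every round.
\begin{enumerate}[(a)]
\item If step~(3) is reached, then there are at most $\sqrt n$ witnesses, and
the mispredicted states have weight at most $\sqrt n$.
\item In step~(4), the leaf that receives the new name has weight at most
$\sqrt n$, or at most twice the weight of the leaf that keeps the old name.
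\end{enumerate}
\end{defi}

\begin{lem}\label{lem:lucky}
An attempt is lucky with probability at least $1-n^{-2}$.
\end{lem}

\begin{proof}
Condition on the history before a sample is drawn. There are at most
$(2d+1)n$ packets. So a set of more than $\sqrt n$ states, or of more than
$\sqrt n$ packets, has a probability $\alpha$ with $\alpha S\ge36\ln n$. By
Lemma~\ref{lem:sample}, each of the two parts of~(a), and also~(b), fails in a
given round with probability at most $n^{-3}$. There are at most $L\le n/3$
rounds.
\end{proof}

Predictions can change back and forth as the hypothesis grows. The next lemma
shows that, at the moments when audits are made, they follow the leaves
closely enough for Hopcroft's accounting to apply.

\begin{lem}\label{lem:time}
A lucky attempt takes time $O(n+nb\log N/\log n)$.
\end{lem}

\begin{proof}
The construction takes time $O(n)$, and so does the check of all states, which
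is made at most once. Apart from these and from the audit, a round takes time
$O(L^3+SL^2+L^4+n/L)$. The last term is for applying the new test to the
anchors. Over at most $L$ rounds, this is
$O(n^{13/14}\log n+n)=O(n)$.

There are at most $\min\{2^b,L\}$ audits. By
Proposition~\ref{prop:audit}(2), they take time $O(n+\sum\Delta)$ in all, and
it remains to bound $\sum\Delta$.

Suppose that $p(r)$ differs between two consecutive audits, counting the start
as an audit at which nothing is mispredicted. Then $r$ is mispredicted at one
of the two, or $s(r)$ has changed in between. By~(a), the first possibility
contributes at most $2L\sqrt n$ to $\sum\Delta$. The second contributes at
most the total weight of the leaves that receive new names.

Among those leaves, the ones of weight at most $\sqrt n$ contribute at most
$L\sqrt n$. By~(b), each of the others has at most $2/3$ of the weight of the
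leaf that was split. A leaf contains the whole bisimilarity class of each of
its states. So a class of weight $m>0$ lies in at most $\log_{3/2}(M/m)$ of
these other leaves. If $m_1,m_2,\dots$ are the nonzero weights of the classes,
then $\sum_i m_i=M$, and by concavity of the logarithm,
\[
\sum_i m_i\log_{3/2}(M/m_i)\ \le\ M\log_{3/2}N\ .
\]
Hence $\sum\Delta\le 3L\sqrt n+M\log_{3/2}N$, where $M=O(nb/\log n)$.
\end{proof}

\begin{lem}\label{lem:success}
If $N\le L$ and $2^b>R$, then an attempt returns an answer with probability at
least $3/4$.
\end{lem}

\begin{proof}
We first show that all audits are exact with probability at least $7/8$.
Consider an ideal attempt, which uses the same samples as the real one but is
handed the exact answer at every audit. By Proposition~\ref{prop:audit}(1),
its sequence of discrimination trees is independent of the random choices of
the data structure. At most $2^b$ of these trees are audited. By items~(3)
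and~(4) of that proposition, the data structure has the exact answer for all
of them with probability at least $1-2^b\,2^{-b-3}=7/8$. In that event the real
attempt coincides with the ideal one, by induction on rounds.

So, with probability at least $7/8-n^{-2}\ge3/4$, the attempt is lucky and all
its audits are exact. We check that it does not then give up.

There are at most $N\le L$ outputs. A witness allows a further split, so it
can only exist when the tree has fewer than $N\le L$ leaves. The check of all
states succeeds if it is made, because the preceding audit was exact.

Finally, we count the audits. Call a leaf \emph{small} if it has at most
$\sqrt n$ states. No split decreases the number of small leaves. Consider a
split that follows an audit. By Lemma~\ref{lem:split}, the new leaf that
contains the witness consists entirely of witnesses for the old tree. By~(a),
it is small. Such a split therefore increases the number of small leaves,
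whether or not the leaf that was split was small. Different small leaves
contain different classes of size at most $\sqrt n$, so there are at most $R$
such splits. Hence no more than $R+1\le2^b$ audits are needed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a positive integer $b_0$, the \emph{schedule from $b_0$} makes independent
attempts with parameters $b_j=2^jb_0$, for $j=0,1,\dots$, as long as
$b_j\le b_{\max}$. The algorithm interleaves three computations: the schedule
from~$1$, the schedule from $\lceil\sqrt{\log n}\,\rceil$, and Hopcroft's
algorithm. It stops when one of them returns an answer. The answer is always
correct, and the time is always $O(n\log n)$.

If $N>L$, then $\log N=\Omega(\log n)$. At most $n^{1/10}$ classes have more
than $n^{9/10}$ elements, so $R\ge N-n^{1/10}\ge n^{1/8}$. Both claimed bounds
are then $\Omega(n\log n)$, and there is nothing more to prove.

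Suppose that $N\le L$, and consider one of the two schedules. Let $J$ be the
least $j$ with $2^{b_j}>R$, and write $\beta=b_J$. If $J>0$ then
$2^{\beta/2}\le R$, so in any case
\begin{equation}\label{eq:beta}
\beta\le\max\{b_0,\ 2\log(R+1)\}\ .
\end{equation}
By Lemma~\ref{lem:success}, the attempt with parameter $b_{J+i}$ is started
with probability at most $4^{-i}$. Likewise, the schedule is exhausted without
an answer with probability at most $(\beta/b_{\max})^2$. Indeed, this is
trivial if $\beta>b_{\max}$; otherwise the schedule has $i$ attempts with
parameter at least $\beta$, for some $i$ with $2^i\beta>b_{\max}$.

By Lemma~\ref{lem:lucky}, the probability that some attempt is unlucky is at
most $1/n$. If this happens, or if the schedule is exhausted, we use the bound
$O(n\log n)$. Otherwise we use Lemma~\ref{lem:time} for each attempt that is
started. Summing the geometric series, we find that the expected time of the
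algorithm is
\begin{equation}\label{eq:total}
O\Bigl(n(J+1)+n\,\frac{\beta\log N}{\log n}+n\,\frac{\beta^2}{\log n}\Bigr)\ .
\end{equation}
Note that $J+1\le2^J=\beta/b_0$.

For the schedule from $1$, \eqref{eq:beta} gives
$\beta=O(\log(R+2))=O(\log n)$. Each term of \eqref{eq:total} is then
$O(n\beta)=O(n\log(R+2))$.

For the schedule from $\lceil\sqrt{\log n}\,\rceil$, we have
$\beta\ge\sqrt{\log n}$, so $J+1\le\beta^2/\log n$. Since $R\le N$,
\eqref{eq:beta} gives $\beta=O(\sqrt{\log n}+\log N)$. Each term of
\eqref{eq:total} is then $O(n+n(\log N)^2/\log n)$.

Both bounds hold for the same algorithm, so Theorem~\ref{thm:main} is
proved.\qed

\subsection{A note about unbounded arities}
The alphabet need not be fixed, provided that we count transitions as well as
states. In a \emph{partial automaton}, each state has at most one transition
for each letter. Bisimilar states have the same output, the same available
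letters, and bisimilar successors. The \emph{size} of a partial automaton is
its number of states plus its number of transitions. This covers term graphs
with unbounded arities.

\begin{cor}
Consider an accessible partial automaton of size $m$, with letters and outputs
in $\{1,\dots,m\}$, whose quotient by bisimilarity has size $\mu$. The
quotient can be computed in expected time $O(m+m(\log\mu)^2/\log m)$.
\end{cor}

\begin{proof}
Sort the transitions of each state by letter, in time $O(m)$ overall. We build
an automaton over the two letters $\mathsf{next}$ and $\mathsf{go}$. Its
states are the old states, the old transitions, and a sink. The three kinds
have disjoint sets of outputs: an old state shows its old output, and a
transition shows its letter.

The letter $\mathsf{next}$ takes an old state to its first transition, and a
transition to the following transition of the same state. The letter
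$\mathsf{go}$ takes a transition to its target. All other moves lead to the
sink.

This automaton is accessible and has $m+1$ states. Two old states are
bisimilar in it exactly when they were bisimilar before. Transitions with the
same letter and bisimilar sources are bisimilar, so it has at most $\mu+1$
classes. Now apply Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Some standard lemmas}

\subsection{Cutting trees}
Consider a rooted tree with $n$ nodes, each with at most $d$ children. A set
of nodes that contains the root divides the tree into \emph{pieces}: each node
belongs to the piece of its nearest ancestor in the set, possibly itself.

\begin{lem}\label{lem:cut}
For any integer $t\ge1$, one can find in time $O(n)$ a set of at most $n/t+1$
nodes, containing the root, whose pieces have at most $dt$ nodes each.
\end{lem}

\begin{proof}
Work upwards from the leaves. At each node, count the nodes of its subtree
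that are not yet in a piece. Choose the node if there are at least $t$ of
them, or if it is the root. Every piece has at most $1+d(t-1)$ nodes, and
every piece except that of the root has at least $t$.
\end{proof}

\begin{lem}\label{lem:lca}
The closure of a set of nodes under lowest common ancestors can be computed in
time $O(n)$, and is at most twice as large. Each of its elements is the
nearest proper ancestor, within the closure, of at most $d$ others.
\end{lem}

\begin{proof}
The closure adds the nodes that have elements of the set in the subtrees of
two different children. These are the branching nodes of the union of the
paths from the root to the set. They are fewer than the leaves of that union,
which all belong to the set. In the subtree of any child, the closure has at
most one topmost element, since it contains the lowest common ancestor of any
two of its elements there.
\end{proof}

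\subsection{Sampling}

\begin{lem}\label{lem:sample}
Let $E$ be an event of probability $\alpha$, and consider $S$ independent
trials.
\begin{enumerate}[\em(1)]
\item The probability that $E$ never occurs is at most $e^{-\alpha S}$.
\item Let $E'$ be disjoint from $E$, with probability at most $\alpha/2$. The
probability that $E'$ occurs at least as often as $E$ is at most
$e^{-\alpha S/12}$.
\end{enumerate}
\end{lem}

\begin{proof}
Item~(1) is the inequality $(1-\alpha)^S\le e^{-\alpha S}$. For item~(2), let
$Z$ be $1$ on $E$, $-1$ on $E'$, and $0$ elsewhere. Then
\[
\mathbb E\bigl[2^{-Z/2}\bigr]
\le 1-\alpha\bigl(1-2^{-1/2}\bigr)+\tfrac{\alpha}{2}\bigl(2^{1/2}-1\bigr)
=1-\alpha\bigl(\tfrac32-\sqrt2\bigr)\le e^{-\alpha/12}\ .
\]
Apply Markov's inequality to the product of $2^{-Z/2}$ over the $S$ trials.
\end{proof}

\end{document}
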